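# Building Any Computable Structure by Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite automaton walks in the grid $\mathbb Z^d$, some of whose cells hold bricks. It carries one brick at a time and has no other material. Czyzowicz, Dereniowski and Pelc showed that, in the plane, such a robot can turn any connected field of $z$ bricks and span $s$ into a most compact structure, a *nest*, in optimal time $O(sz)$. They asked which structures can be built, and how much faster a team can build them.

We prove that, in every dimension $d\ge2$, one robot can perform a transformation of connected shapes if and only if the transformation is computable. It can do so in polynomial time if and only if the transformation is computable simultaneously in polynomial time and space $O(z\log z)$. Every transformation computable in linear time can be performed by $k\le z$ identical robots in time $O((s+s')z/k+z)$, where $s'$ is the span of the result. In particular, a nest can be built in time $O(sz/k+z)$. This is optimal for all $k\le s$, and the additive term cannot be removed when $d\ge4$.

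## 1 Introduction

**The problem.** A robot with constant memory is placed on an unknown connected arrangement of bricks and has to rearrange them. Czyzowicz, Dereniowski and Pelc [4] solved this task optimally for one target in the plane, the nest. They closed with two problems: to characterize the classes of structures that one automaton can build from every connected field, and to determine the time needed by many automata. We study both in a more general form, in which the dimension is arbitrary and the target may depend on the entire initial shape.

**Our results.** Initial and target shapes may be connected or, more generally, have gaps of bounded length. Let $z$ be the number of bricks, and let $s$ and $s'$ be the spans of the initial field and of the target.

1. One robot can perform exactly the computable transformations. In polynomial time it can perform exactly those computable simultaneously in polynomial time and space $O(z\log z)$ (Theorem 3.1). Hence a class of targets with bounded gaps can be built if and only if it contains a computable sequence with one member of each size. This fails if gaps are unbounded (Proposition 2.4).
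2. A transformation computable in time $t\ge z$ and linear space can be performed by any $k\le z$ robots in time $O((st+s'z)/k+t)$ (Theorem 3.2). Thus the bound $O(sz)$ of [4] holds in all dimensions, for every linear-time transformation with $s'=O(s)$.
3. For these transformations, $k\le s$ robots need time $O(sz/k)$. No prescribed target can be built faster in the worst case (Proposition 2.2). For $d\ge4$, linear speedup cannot in general continue beyond $k=\Theta(s)$, even for nests (Proposition 2.3).

Our robot takes the field apart, records its shape, computes, and lays the bricks down again. The difficulty is that the record must be made from the bricks of the object being recorded. At the start the robot has no spare brick and knows of no free space. Moreover, any mark that it makes might already occur in the field.

We find a local pattern that cannot occur in a connected field, even after a depth-first search has removed part of it. We balance the cost of such marks in a region of constant size that has both many bricks and many empty cells. Free space is found by guessing, and wrong guesses are undone exactly. Finally, a team performs $\Theta(k)$ steps of this process for each trip to the record.

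**The model.** Fix $d\geq2$. The cells are the points of $\mathbb Z^d$, the unit vectors are $e_1,\dots,e_d$, and $e_1$ points East. All distances are Manhattan distances. A cell is *full* if it holds a brick and *empty* otherwise. The *field* is the set of full cells. The *size* of a set is its number of cells, and its *span* is the largest distance between two of them. A *nest* is a set of minimum span for its size.

A *robot* is a deterministic finite automaton with a compass. In one step it sees whether its cell is full and whether it carries a brick. It may pick up the brick in its cell if it carries none, or drop its brick if the cell is empty. It then moves to an adjacent cell, full or empty, or stays. It starts on a full cell without a brick and must eventually stop without one. For $d=2$ this is the model of [4], since staying can be simulated by moving forth and back.

A *team* consists of $k$ copies of one automaton, which does not depend on $k$, working in synchronous rounds. The robots start in the same state and without bricks on cells $a,a+e_1,\dots,a+(k-1)e_1$, where $a$ is full. Each also sees the states and relative positions of the robots within distance 3. Two robots may never share a cell. Time is the number of rounds until all robots stop.

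**Related work.** In the model of [4], Kant, Pattanayak and Mandal [11] built a hollow rectangle, called a fort, in optimal time $\Theta(z^2)$. They also asked about three dimensions and about several robots. We know of no other target treated in this model.

The closest general result is due to Fekete et al. [6]. Their planar robot encodes a polyomino on a line, runs a Turing machine for $t$ steps, and decodes the result, in time $O(z^4+t)$. We follow the same three-stage plan and, like them, mark places by a pattern absent from the input. However, their robot creates and destroys tiles at will, and its scaffolding and tape consist of additional tiles. Di Luna et al. [5] form computable shapes in a model where every particle is an active automaton.

In hybrid programmable matter the tiles must stay connected at all times, which is required neither in [4] nor here. Under that restriction, particular shapes can be formed in time $O(z^2)$ in the plane [8] and $O(z^3)$ in three dimensions [10]. General simply connected targets can be formed if the robot senses which cells belong to the target [7].

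We use three standard tools: counter machines [13], systolic stacks [9], and the buffering of stacks familiar from external-memory algorithms. Proposition 2.2 adapts the transport argument of [4].

## 2 Terminology and preliminaries

Fix an integer $c\ge1$. A set of cells is *$c$-connected* if it is connected in the graph that joins cells at distance at most $c$. Thus $c=1$ gives ordinary connectivity. A *structure* is a finite nonempty $c$-connected set, and a *shape* is a structure up to translation.

Take a spanning tree of a structure in this graph, and a closed walk that traverses each tree edge once in each direction. The sequence of steps of this walk is a *tour*. It is a word of length $2(z-1)$ over a fixed alphabet, and it determines the shape. A cyclic shift of a tour is again a tour.

A *transformation* $f$ maps every shape to a shape of the same size. A multitape Turing machine *computes* $f$ if it turns every tour of $P$ into some tour of $f(P)$. Its time and space are measured in terms of $z$. A robot or team *performs* $f$ if, from every initial structure $P$ and every starting cell, it stops with a field of shape $f(P)$. Constants in asymptotic notation may depend on $d$, $c$ and $f$.

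A robot can inspect, memorize and rearrange a neighborhood of bounded radius in constant time. We use this without further comment.

**Proposition 2.1.** *Given $z$ in unary, a tour of a connected nest of size $z$ can be computed in time $O(z)$.*

*Proof.* Let $N_{2r}$ be the ball of radius $r$ around $0$, and let $N_{2r+1}=N_{2r}\cup(N_{2r}+e_1)$. The set $N_D$ has span $D$. The diametric theorem for the grid states that no subset of $\mathbb Z^d$ of span at most $D$ has more than $|N_D|$ cells ([12], see also [1, 2]). So if $D$ is least with $|N_D|\ge z$, any $z$ cells of $N_D$ form a nest.

For each parity of $D$, the number $|N_D|$ is a fixed polynomial in $D$. After converting $z$ to binary, we find $D$ by binary search.

Define the parent of a nonzero cell by moving its last nonzero coordinate one unit towards zero. This gives a spanning tree of $N_D$. With $d$ nested loops and unary counters, it can be traversed depth first in constant time per step. We stop after visiting $z$ cells and return to the root. ∎

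The next two lower bounds hold even for deterministic robots with unlimited memory.

**Proposition 2.2.** *Let $20d\,z^{1/d}\le s\le z$, and let $T$ be any set of $z$ cells. Every team of $k$ robots needs time $\Omega(sz/k)$ to build a translate of $T$ from some connected field of size $z$ and span at most $s$.*

*Proof.* Call a connected set of span at most $s/20$ a *clump*. Clumps of every size up to $z$ exist inside a cube of side $\lceil z^{1/d}\rceil$. Let $P_1$ be a clump of size $z$. Let $P_2$, also of size $z$, consist of two clumps of at least $z/4$ cells each, lying beyond the opposite ends of a segment of $\lceil s/4\rceil$ cells that joins them.

Suppose that $T$ is built from $P_1$ by carrying bricks over a total distance less than $sz/400$. Then at least $9z/10$ bricks move less than $s/40$. Hence $T$ has a subset $S$ of at least $9z/10$ cells and span at most $s/10$.

Wherever $T$ is built from $P_2$, the set $S$ is at distance at least $s/20$ from one of the two clumps. At least $z/4-z/10$ bricks of that clump end in $S$. So for $P_1$ or for $P_2$ the total carrying distance is $\Omega(sz)$. Each round contributes at most $k$ to it. ∎

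**Proposition 2.3.** *For $d\ge4$ there is $\varepsilon>0$ with the following property. If $s\le z\le\varepsilon s^{(d+1)/4}$ and $k\le z$, then every team of $k$ robots needs time $\Omega(z)$ to build a nest from some connected field of size $\Theta(z)$ and span $O(s)$.*

*Proof.* We allow each robot to see all cells within distance 3. Let $C_0,\dots,C_3$ be the translates of $[0,s)^d$ by $0$, $3se_1$, $3s(e_1+e_2)$ and $3se_2$. Put $q=2\lceil z/s\rceil+1$ and $p_0=0$. For $1\le j\le q$, choose $p_j\in C_{j\bmod4}$ uniformly and independently.

Let $\Gamma_j$ be the path from $p_{j-1}$ to $p_j$ that corrects the coordinates one after another. It has $O(s)$ cells and span at least $2s$, and its distance from $\Gamma_{j+2}$ is at least $2s$. Along each of its $d$ legs, $d-1$ coordinates equal coordinates of $p_{j-1}$ or $p_j$. So for $j\ge2$ a given cell lies on $\Gamma_j$ with probability at most $d\,s^{1-d}$.

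Let $F_0$ be a cube of side $\lceil z^{1/d}\rceil$ containing $0$. Let $E_i$ be the execution on $F_0\cup\Gamma_1\cup\dots\cup\Gamma_i$ with starting cell $0$. In its first $z$ rounds the robots see $O(z^2)$ cells, and $E_i$ is independent of $\Gamma_j$ for $j\ge i+2$. The probability that, for some such pair $i,j$, a cell of $\Gamma_j$ is seen in these rounds of $E_i$ is
$$O(q^2z^2s^{1-d})=O(z^4/s^{d+1})=O(\varepsilon^4).$$
For small $\varepsilon$ we can fix the points so that this never happens.

Let $\tau_j$ be the first round of $E_q$ in which a cell of $\Gamma_j$ is seen. Fix $0\le i\le q-3$, put $U=\bigcup_{j\ge i+2}\Gamma_j$, and compare the first $z$ rounds of $E_q$ and $E_i$. Before round $\tau_{i+1}$ the robots behave identically in both.

We claim that at the start of round $\tau\ge\tau_{i+1}$, at all cells farther than $4(\tau-\tau_{i+1})$ from $\Gamma_{i+1}$, the executions have the same robots in the same states, and the same bricks except on $U$. This follows by induction. A robot more than three further cells away does not see $U$, because it is also a robot of $E_i$. It therefore acts identically in both executions. Every other robot moves at most one cell.

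A robot of $E_q$ that sees $\Gamma_{i+3}\subseteq U$ has no counterpart in $E_i$. So, if $\tau_{i+3}\le z$, the claim gives $4(\tau_{i+3}-\tau_{i+1})+3\ge2s$. Applying this for $i=q-3,q-5,\dots,0$ yields $\tau_q=\Omega(z)$. A nest has span $O(z^{1/d})$, which is less than $2s$ for small $\varepsilon$. Hence the team must remove a brick of $\Gamma_q$ before stopping. ∎

The last proposition explains why we bound the gaps of targets.

**Proposition 2.4.** *Let $T_z=\{j(z^2e_1+ze_2):1\le j\le z\}$. For every single robot and all sufficiently large $z$, the robot fails to build a translate of $T_z$ from a segment of $z$ bricks.*

*Proof.* Consider a terminating execution, and regard bricks as distinguishable. The robot *meets* a brick when it carries it or stands on its cell. Let $b$ be the brick met last. If no other brick is ever met, two bricks remain within distance 2. Otherwise consider the last moment at which another brick $a$ is met. The robot is then on the final cell of $a$, and after this step it behaves as if $b$ were the only brick.

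Until it next meets $b$, it follows one of finitely many ultimately periodic trajectories in an empty grid. From that meeting on, it follows a translate of one of finitely many terminating executions with one brick, so $b$ moves a bounded distance. Thus the final vector from $a$ to $b$ is within bounded distance of one of finitely many lines through $0$, determined by the robot. For large $z$, every nonzero integer multiple of $z^2e_1+ze_2$ is at distance $\Omega(z)$ from each of these lines. ∎

## 3 The algorithm

We describe the algorithm using two idealized machines.

A *porter of capacity $\kappa$* is a robot with a bag for $\kappa$ bricks and a fixed number of stacks of height $O(\kappa)$, one of which initially has height $\kappa$. It can therefore store a fixed number of integers of absolute value $O(\kappa)$. A porter of capacity 1 is an ordinary robot. Lemma 4.1 will show that a team can act as a porter with $\kappa=\Theta(k)$.

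A *planner* has a finite control, an unbounded bag, and a fixed number of unbounded stacks. In one step it may inspect the cells within distance $c$, move by at most $c$, pick or drop one brick, and push or pop one symbol on each stack. Two stacks simulate a tape, so a planner runs a multitape Turing machine with constant slowdown.

Our task is easy for a planner. The porter will simulate the planner, using the bricks in the planner's bag to store the planner's stacks.

### 3.1 Taking a structure apart

The planner uses two stacks, PATH and LOG, which are initially empty.

**Procedure Dismantle**

1. Pick the brick in the current cell.
2. Repeat the first applicable action below until neither applies.
   - If there is a full cell at an offset $u$ of length at most $c$, move by $u$ and pick its brick. Push $u$ on PATH and $(u,\mathit{new})$ on LOG.
   - If PATH is nonempty, pop $u$ from it, move by $-u$, and push $(-u,\mathit{old})$ on LOG.

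**Procedure Rebuild**

1. Empty PATH.
2. While LOG is nonempty, pop its top entry $(u,\mathit{flag})$, drop a brick if the flag is *new*, and move by $-u$.
3. Drop a brick.

Dismantle is a depth-first search, and it ends with a tour on LOG. Rebuild undoes it exactly, even if its loop was interrupted. Given any correctly flagged tour, Rebuild constructs the corresponding structure.

### 3.2 Marking places in the field

Partition the grid into cubic *blocks* of side $B>4c$ and volume $V=B^d$. The constant $B$ is chosen in Section 3.4. The porter keeps its position modulo $B$ in its finite control.

The *depth* of a cell is its distance from the nearest cell outside its block. The cells of depth at most $c$ form the *wall* of the block, those of depth in $(c,2c]$ form the *moat*, and the rest form the *keep*. A block is a *castle* if its wall is full, its moat is empty, and its keep has exactly one brick. The position of this brick is the *label* of the castle. All castles have the same number $g$ of bricks, and $2\le g\le V$.

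A block is *packed* if its full cells form an initial segment of its cells in lexicographic order. A packed block is never a castle.

Castles will mark at most $K$ places at a time, where $K$ is a constant. Put $\rho=(K+3)V$ and $m=\lceil c\rho/B\rceil$. A *window* is a cube of $(2m+1)^d$ blocks. Let $h$ be its number of cells. An integer is *moderate* if it lies in $[\rho,h-\rho]$.

The porter starts with the window centered at its own block. It slides this window East, one block at a time, until it contains at most $h-\rho$ bricks. The resulting window is the *home* $H$. We index blocks by $\mathbb Z^d$, giving the central block of $H$ index $0$, and take the lexicographically first cell of this block as the origin.

Let $w$ be the number of bricks assigned to the home. Initially $w=|P\cap H|$, where $P$ is the initial field. The porter memorizes $P\cap H$ and rearranges these bricks. The central block becomes a castle with a reserved label. The other blocks of $H$ are kept packed and form the *bank*.

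A *pointer* designates a block $p=(p_1,\dots,p_d)$. It consists of $d$ imaginary *pebbles*, the $j$-th lying on block $(p_1,\dots,p_j,0,\dots,0)$. The signs of the $p_j$ are kept in the finite control. A *counter* is a pointer on the first axis. All pointers are initially $0$.

Pebbles in $H$ are only recorded in the finite control. Every other block with a pebble is turned into a castle with its own label, any surplus or shortage of bricks being settled with the bank. For each label, the finite control records which pebbles lie there and what content the castle hides. The *logical field* is the field outside $H$ with each of these castles replaced by its hidden content.

### 3.3 Storing bricks and information

Let $X$ denote the field as seen by the planner. The porter keeps $X\cap H$ in its finite control, and the planner's picks and drops in $H$ change only this record. The number of bricks that must be stored elsewhere is
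$$n=z-w-|X\setminus H|.$$

For a multiple $L$ of $\kappa$, the *depot at scale $L$* is the cube of blocks with indices in $[6BL,12BL)^d$. Its blocks, called *slots*, are numbered in snake order, that is, in reflected Gray code order. Consecutive slots are adjacent. The successor and predecessor of a slot are determined by the parities of its coordinates and by the faces of the depot that it touches.

An occupied slot holds one brick. The position of this brick in the slot encodes $Q$ symbols for each stack of the planner, where $Q$ is a constant.

The planner's steps are simulated in *batches* of $\kappa$ steps, except that a batch also ends when a phase of the algorithm ends. Batches of Dismantle only pick bricks, and batches of Rebuild only drop them. Any other step that picks or drops a brick forms a batch by itself. Between batches the porter is at home, and the following invariant holds.

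- **(I1)** Its bag is empty. The logical field consists of $X\setminus H$ and one brick in each of the first $n$ slots.
- **(I2)** For each stack there is $\ell\ge0$ such that its lowest $Q\ell$ symbols are stored in the first $\ell$ slots. The porter holds the remaining $u$ symbols. With $A=Q(h+1)$, we have $u<A\kappa+Q$, and $u\ge A\kappa$ unless $\ell=0$.
- **(I3)** Pointers designate the planner's block, slot $n+1$, and slot $\ell+1$ for each stack. Counters hold the distances of these slots from the faces of the depot.

**Procedure Batch**

1. If the batch drops bricks, move the bricks of the last $\min\{\kappa,n\}$ occupied slots into the bag.
2. Go to the planner's position, execute the steps of the batch, and update its pointer.
3. Put the bricks in the bag into the first unoccupied slots, one per slot.
4. For each stack, move groups of $Q$ symbols between the porter and the slots until (I2) holds.

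The porter does not know whether the depot is clear of the field. Before each batch of the loop of Dismantle it therefore checks the following *guard*: the planner's block lies in $[-L,L]^d$, and slots $n+1,\dots,n+\kappa$ are empty in the logical field. For the first test, it keeps the planner's signed distances from the faces of $[-L,L]^d$ in counters during Dismantle.

### 3.4 Putting the parts together

**Algorithm Transform**

1. If $z<2h$, build $f(P)$ from a finite table and stop.
2. Find and prepare the home $H$. Put the planner on a cell of $P\cap H$, and set $L=m\kappa$.
3. Set up the pointers for scale $L$ and run Dismantle. If the guard fails, interrupt it, run Rebuild, double $L$, and repeat this line.
4. From the tour on LOG, compute a tour of $f(P)$.
5. Shift this tour cyclically so that it starts at an East-most cell. Let $T$ be the copy of $f(P)$ having that cell at the origin. Put the flagged tour on LOG, empty the other stacks, and move the planner to the origin.
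6. Determine $T\cap H$ by walking along the tour. Move bricks between the bank and the depot until $w=|T\cap H|$.
7. Run Rebuild.
8. Return all pointers to $0$, rearrange the bricks of $H$ into $T\cap H$, and stop.

The constants are chosen in the following order. The number of the planner's stacks and their alphabets depend only on $d$, $c$ and $f$. So does a constant $Q\ge4$ such that no stack becomes higher than $Qz/2$. The number $K$ of pebbles, including $d$ temporary ones, depends only on $d$ and the number of stacks. We then take $B$ so large that a keep has at least $K+1$ cells and $V$ is at least the number of possible contents of a slot. This determines $\rho$, $m$, $h$ and $A$.

We can now state our main results.

**Theorem 3.1.** *Let $f$ be a transformation.*

*(a) Some single robot performs $f$ if and only if $f$ is computable.*

*(b) Some single robot performs $f$ in time polynomial in $z$ if and only if $f$ is computable simultaneously in polynomial time and space $O(z\log z)$.*

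**Theorem 3.2.** *Let $f$ be computable simultaneously in time $t=t(z)\ge z$ and space $O(z)$. There is an automaton such that, for every $1\le k\le z$, a team of $k$ copies performs $f$ in time*
$$O\!\left(\frac{st+s'z}{k}+t\right),$$
*where $s$ and $s'$ are the spans of $P$ and $f(P)$.*

**Corollary 3.3.** *(a) Let $\mathcal T$ be a class of shapes. Some robot builds a member of $\mathcal T$ from every connected field if and only if $\mathcal T$ contains a computable sequence $T_1,T_2,\dots$ with $|T_z|=z$.*

*(b) In every dimension $d\ge2$, a team of $k\le z$ robots builds a nest in time $O(sz/k+z)$. This is worst-case optimal for $k\le s$. In the range of Proposition 2.3 it is worst-case optimal for all $k\le z$.*

As in [4], worst-case optimality refers to fields whose parameters are prescribed up to constant factors.

## 4 Analysis of the algorithm

### 4.1 A team as a porter

**Lemma 4.1.** *A team of $k$ robots simulates $\tau$ steps of a porter of capacity $\kappa=\max\{1,\lfloor k/2\rfloor\}$ in $O(\tau+k)$ rounds.*

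*Proof.* A robot that sees no other robot at the start acts as a porter of capacity 1. So let $k\ge2$, and number the robots $0,\dots,k-1$ from West to East. The two end robots recognize themselves.

The team first spreads out. A robot steps East whenever the cell to its West holds a robot and the cell to its East does not. By induction, robot $i$ makes its $j$-th step, for $1\le j\le i$, in round $k-i+2(j-1)$, and it ends at $a+2ie_1$. Robot 0 is *settled* from the start. Any other robot becomes settled when its predecessor is settled and two cells away. The last robot then sends a signal back. This takes $O(k)$ rounds, during which each robot also learns the parity of its index.

Group consecutive pairs of robots into $\kappa$ *stations*. A leftover robot only follows the moves. Robot 0 has the position and the finite control of the porter. Each stack is stored from its top downwards in successive stations, with a constant quota of entries per station. The stack of initial height $\kappa$ has quota one and starts full. The bag is treated as a stack of bricks with quota one.

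Divide time into *ticks* of a sufficiently large constant number of rounds. Robot 0 issues one instruction every third tick. In its $i$-th tick, an instruction is handled by station $i$ as follows.

- For a move by a unit vector $u$, the station moves by $u$.
- For a push, the station passes its deepest entry to station $i+1$ if it exceeds its quota.
- For a pop, the station takes the top entry of station $i+1$, if there is one.

The first station also inserts or removes the entry concerned. Each instruction finds stations $i$ and $i+1$ as all earlier instructions left them. Hence the result is that of sequential execution, and the first station always knows the current top entries when it issues an instruction. A station holds at most two bricks at once.

Between ticks, the vector between consecutive robots is $2e_1$ or $2e_1-u$ for a unit vector $u$. So consecutive robots see each other, and first coordinates strictly increase along the team. This identifies neighbors and prevents collisions.

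To pass a brick to a neighbor that has none, a robot exchanges places and states with it. They can do so in a constant number of rounds inside the slab between their first coordinates, which contains no other robot. A final instruction stops the team in $O(k)$ rounds. ∎

### 4.2 Castles and pointers

The following lemma is the reason for the form of a castle.

**Lemma 4.2.** *Let $F$ be a structure. Let $R\subseteq F$ be empty, or $c$-connected with a cell in $H$. Then $F\setminus R$ has no castle outside $H$.*

*Proof.* Suppose that a block outside $H$ is a castle of $F\setminus R$. Assign depth 0 to cells outside this block. A step of length at most $c$ changes the depth by at most $c$.

Since $F$ is $c$-connected, it contains a chain of such steps from the brick in the keep to the wall. This chain has a cell in the moat. The moat is empty in $F\setminus R$, so that cell belongs to $R$. Now $R$ contains a chain from that cell to $H$, and this chain has a cell in the wall. This is impossible, because the wall is full in $F\setminus R$. ∎

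**Lemma 4.3.** *Let $z\ge2h$. The home is found in time $O(s)$, and both $|P\cap H|$ and $|T\cap H|$ are moderate.*

*Proof.* We have $h\ge(2\rho)^2\ge3\rho$. Suppose that a structure of size $z$ has a cell in the central block of a window. Growing a $c$-connected subset from that cell gives $\rho$ cells within distance $c\rho\le mB$ of it. So the window contains at least $\rho$ cells of the structure.

This applies to $P$ and the first window. If the window slides, each slide loses at most $h/(2m+1)\le h/3$ bricks. The final window then contains more than $h-\rho-h/3\ge\rho$ bricks. After $O(s)$ slides a window is empty, which gives the time bound.

The same observation gives $|T\cap H|\ge\rho$. Moreover, $T$ lies in the half-space $x_1\le0$, and at least $mB\ge\rho$ cells of $H$ lie outside this half-space. ∎

**Lemma 4.4.** *Suppose that $w$ is moderate and that the logical field never contains a castle. Let $D\ge\kappa$ bound the distances of all pointers from the origin. Starting and ending at home, the porter can do each of the following in time $O(D)$.*

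*(i) Read the coordinates of a pointer, truncated at a prescribed bound $O(\kappa)$.*

*(ii) Add a vector of length $O(\kappa)$ to a pointer, leaving the logical field unchanged.*

*(iii) Go to a pointer and make $O(\kappa)$ steps on the logical field, provided that each cell is changed $O(1)$ times.*

*Proof.* The only castles are those made by the porter. It recognizes that it is in or near $H$, and where, by looking for the home castle within a bounded radius. It can therefore tell which pebbles lie on any block that it visits.

To reach a pointer $p$, it walks from pebble $j-1$ to pebble $j$ along axis $j$, in the direction given by the sign of $p_j$. Here pebble 0 means block $0$. The way back is symmetric. Counting blocks on each leg, up to the prescribed bound, proves (i).

For (ii), the new signs follow from (i). Each new pebble is at a known offset of length $O(\kappa)$ from the corresponding old one. The porter first creates all new pebbles, navigating by the old ones. It then removes the old ones, navigating by the new ones. If its bag is full, it parks one brick in the bank for the duration.

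Creating a pebble in $H$ or on an existing castle changes only the finite control. On any other block, the porter memorizes the content and packs the block. It makes at most $V$ round trips to the bank, keeping the block packed, until the block has $g$ bricks. It then arranges these into a castle with an unused label. When the last pebble leaves a castle, the porter reverses this process. An unfinished block is packed whenever the porter travels, so it cannot mislead the navigation.

For (iii), the porter keeps track of its offset from the pointer. It reads hidden cells from its finite control. To pick or drop at a hidden cell, it updates the record, goes home to withdraw or deposit one brick, and comes back. There are at most $KV$ hidden cells, so there are $O(1)$ such trips.

It remains to check that the bank can meet all requests. At most $K$ blocks outside $H$ differ from their logical content, each by at most $V$ bricks. At most one brick is parked, and at most one is in transit. The number of bricks in the bank therefore stays between
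$$w-g-KV-1\ge0\qquad\text{and}\qquad w-g+KV+1\le h-V.$$
The bank has $h-V$ cells. ∎

### 4.3 Simulating the planner

**Lemma 4.5.** *Suppose that the invariant holds before a batch, and that the following conditions hold throughout it.*

- *(C1) The number $w$ is moderate, and $X$ has no castle outside $H$.*
- *(C2) We have $n\ge0$, and every stack has height at most $Q(n+h)$.*
- *(C3) The planner neither enters nor inspects the depot. All slots to be occupied exist and contain no cell of $X$.*

*Then Procedure Batch simulates the batch correctly and restores the invariant. If the planner stays within distance $\Delta$ of the origin, this takes time $O(L+\Delta)$. The guard can be checked within the same bound.*

*Proof.* An occupied slot has only one brick. So by (C1) and (C3) the logical field has no castle, and Lemma 4.4 applies.

If a stack is divided as in (I2) with $\ell>0$, then (C2) gives
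$$Q\ell\le Q(n+h)-Q(h+1)\kappa\le Q(n-\kappa).$$
Thus the last $\min\{\kappa,n\}$ occupied slots hold no information, and line 1 destroys none.

In line 2, a picking batch starts with an empty bag and picks at most $\kappa$ bricks. A dropping batch drops at most $\min\{\kappa,n\}$ bricks outside $H$, because $n$ stays nonnegative. For each stack the porter holds either all symbols or at least the top $\kappa$. It can therefore execute every step.

Line 3 restores (I1). Each stack height has changed by at most $\kappa$, so line 4 accesses $O(\kappa)$ consecutive slots per stack. The displayed inequality, applied to the new values of $n$ and $\ell$, shows that every slot to be written is occupied. Writing moves the brick within its slot and preserves the symbols of the other stacks.

To walk through $O(\kappa)$ consecutive slots, the porter needs only the parities of the coordinates and the distances to the faces truncated at $O(\kappa)$. It keeps the former in its finite control and reads the latter from the counters. It records its displacement and afterwards updates the pointer and the counters. Hence a batch, and likewise a check of the guard, consists of $O(1)$ operations from Lemma 4.4, with $D=O(L+\Delta)$. ∎

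### 4.4 Proofs of the main results

*Proof of Theorem 3.2.* By Lemma 4.1 it suffices to analyze a porter of capacity $\kappa=\Theta(k)$, with $\kappa\le z$. Since $P$ is $c$-connected, line 1 of Algorithm Transform needs only a bounded exploration. Assume $z\ge2h$.

We first verify (C1) and (C2). By Lemma 4.3, $w$ is always moderate, including the intermediate values in line 6.

During Dismantle and Rebuild we have $X=F\setminus R$ and $w=|F\cap H|$, where $F=P$ in line 3 and $F=T$ in line 7. Here $R$ is the set of cells of the walk recorded on LOG, including its starting cell, except that $R$ is empty before the first pick and after the last drop. The walk starts in $H$, so Lemma 4.2 gives (C1). Also $n=|R\setminus H|\ge0$, and each stack has height at most $2|R|\le2(n+h)$. This gives (C2).

In lines 4–6 the field $X$ is empty and $n=z-w\ge z-h$. The stacks have height at most $Qz/2$, so both conditions hold again. Each transfer in line 6 is a batch of one step, with the bank in place of the planner's cell.

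Next we verify (C3). A batch of Dismantle starts in a block of $[-L,L]^d$ and inspects cells at most $c\kappa+c<BL$ away. So it inspects only blocks of $[-2L,2L]^d$, which is disjoint from the depot. It follows that at most $(5BL)^d$ bricks are collected at scale $L$, whereas the depot has $(6BL)^d\ge(5BL)^d+\kappa$ slots. The guard ensures that the slots used are free of $X$.

After a failure of the guard, Rebuild retraces the same walk and uses no new slot. It restores $X=P$ and leaves $n=0$ and all stacks empty, so the next attempt starts correctly. After a successful attempt we have $z\le(5BL)^d$, and $X$ is empty. From then on the planner stays in $H$ or in the half-space $x_1\le0$, far from the depot. Thus (C3) always holds.

If $L\ge m+s$, then $P$ lies in the blocks of $[-L,L]^d$, and the guard cannot fail. So line 3 ends, with $L=O(s+\kappa)$. After line 7 we have $X=T$ and $n=0$. Returning all pointers to $0$ removes all castles outside $H$. The field outside $H$ is then $T\setminus H$, and $H$ contains exactly $w=|T\cap H|$ bricks. Line 8 therefore completes $T$.

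It remains to bound the time. Setting up the pointers for scale $L$, doubling $L$, and returning pointers to $0$ each take $O(L/\kappa)$ shifts of length $O(\kappa)$. Their cost is $O(L^2/\kappa)$. This is $O(Lz/\kappa)$, because $s\le cz$ and $\kappa\le z$. An attempt has $O(z)$ planner steps, hence $O(z/\kappa)$ batches, and also costs $O(Lz/\kappa)$. Since $L$ doubles, all attempts together cost $O(Lz/\kappa)$ for the final $L$.

Line 4 has $O(t)$ planner steps and costs $O(Lt/\kappa)$. Line 5 has $O(z)$ steps. Indeed, an East-most cell is found using a unary counter for the difference between the largest first coordinate so far and the current one. The flags are computed using PATH: a step is *old* exactly when it reverses the top entry, which is then popped; otherwise it is *new* and is pushed.

Lines 6 and 7 have $O(z)$ steps within distance $s'$ of the origin and cost $O((L+s')z/\kappa)$. Substituting $L=O(s+\kappa)$ and using $t\ge z\ge k$ gives the stated bound, including the costs of Lemmas 4.1 and 4.3. ∎

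*Proof of Theorem 3.1.* Suppose that a robot performs $f$. Given a tour, a Turing machine lists the coordinates of the bricks and simulates the robot on this list. It then outputs a tour of the final field by depth-first search. If the robot takes polynomial time, every coordinate has $O(\log z)$ bits. The machine then uses polynomial time and space $O(z\log z)$.

For the converse, take $\kappa=1$. We change only line 4, during which $X$ would otherwise be empty. The planner gets additional memory by laying bricks on the ground. *Register $j$* with value $v\ge0$ consists of one brick in each of the blocks
$$(-m-1,\,j,\,0,\dots,0)\qquad\text{and}\qquad(-m-2-v,\,j,\,0,\dots,0).$$
By walking between these two bricks, the planner can increment the value, decrement it, or test it for zero.

We use at most $z/4$ registers, and keep the stack heights $O(z)$ with a constant independent of $B$. As before, $Q$ is chosen so that these heights are at most $Qz/2$. The registers lie outside $H$, in the half-space $x_1\le0$, with at most one brick per block. Furthermore, $n\ge z/2-h\ge0$. Thus (C1)–(C3) continue to hold.

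For (a), a fixed number of such registers can simulate any Turing machine, with words encoded as integers [13]. We take $B$ large enough that this number is at most $h/2\le z/4$. Converting between a word on a stack and its code needs only addition, multiplication and division by constants, which counters can do.

For (b), use $\lfloor z/4\rfloor$ registers, each holding $\alpha\lceil\log_2z\rceil$ bits, where $\alpha$ is a constant. For large enough $\alpha$ they hold all tapes of the machine. The planner keeps the head positions and the index of its current register on stacks. It reads or writes a register by counting in binary while walking along it. All distances are polynomial in $z$, so by Lemma 4.5 the slowdown is polynomial.

In both cases the planner finally collects the bricks of the registers and continues with line 5. ∎

*Proof of Corollary 3.3.* For (a), running the robot on a segment of $z$ bricks computes a member $T_z$ of $\mathcal T$. Conversely, apply Theorem 3.1(a) to $f(P)=T_{|P|}$.

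For (b), apply Theorem 3.2 to the nests of Proposition 2.1, for which $t=O(z)$ and $s'\le s$. If $k\le s$, then $z\le sz/k$, and Proposition 2.2 gives the matching bound. In the range of Proposition 2.3, the two propositions together give $\Omega(sz/k+z)$. ∎

If the planner keeps its original LOG and skips lines 5 and 6, the algorithm restores $P$ in its original position. So a single robot can also decide any decidable property of connected shapes and leave the field as it found it. In contrast, an automaton that is confined to the field and cannot move bricks is unable even to visit every cell of all connected planar fields [3].

## 5 Conclusion

For shapes with bounded gaps, a finite automaton that can only move existing bricks builds whatever a Turing machine can describe. For linear-time targets of span $O(s)$, its worst-case time is within a constant factor of the bound imposed by transport alone. The same holds for teams of up to $s$ robots.

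Three questions remain. We have not determined the optimal time for $k>s$ outside the range of Proposition 2.3, in particular in dimensions two and three. For targets with unbounded gaps, Proposition 2.4 shows that computability is not sufficient, and we have no exact criterion. Finally, our castles and depot disconnect the field, and it would be interesting to know which transformations remain possible if the field must stay connected.
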